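\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\ee{\mathbb E}
\def\eps{\varepsilon}
\def\sm{\setminus}
\newcommand{\gen}[1]{\langle #1 \rangle}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Sharp non-amenability of product replacement graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every infinite finitely generated group $G$, we show that the Cheeger constant of the product replacement graph $\Gamma_n(G)$ is asymptotic to $4r(G)n$, where $r(G)$ is the least number of elements that generate $G$ together with a finite subgroup. The proof also shows that the Kazhdan constants of $\SAut(F_n)$ and $\SL_n(\zz)$ are asymptotic to $\sqrt{2/n}$. For $\zz$-large groups, and hence for infinite linear, hyperbolic and elementary amenable groups, we prove non-amenability down to the optimal value $n=3$.
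\end{abstract}

\maketitle

\section{Introduction}

Nielsen moves turn the generating $n$-tuples of a group $G$ into a $4n(n-1)$-regular graph, the \emph{product replacement graph} $\Gamma_n(G)$. For finite $G$, the expansion of this graph governs a standard algorithm for sampling random elements (see~\cite{LP}). For infinite $G$, the corresponding property is non-amenability, that is, positivity of the Cheeger constant $h(\Gamma_n(G))$.

Malyshev and Pak~\cite{MP} conjectured that $h(\Gamma_n(G))>0$ for every infinite finitely generated group $G$, once $n$ is large. Malyshev~\cite{Mal} proved this for uniformly non-amenable groups with any $n\geq d(G)$, and for $\zz$-large groups with $n$ above a threshold depending on $G$. Here $d(G)$ is the rank of $G$, and \emph{$\zz$-large} means that some finite index subgroup maps onto $\zz$. Myropolska and Nagnibeda~\cite{MN} treated groups that map onto $\zz$, and elementary amenable groups for large $n$.

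The conjecture is now known to hold whenever $n\geq\max\{4,d(G)\}$, because $\Aut(F_n)$ has property~$(T)$. This was proved by Kaluba, Nowak and Ozawa~\cite{KNO} for $n=5$, by Kaluba, Kielak and Nowak~\cite{KKN} for $n\geq6$, and by Nitsche~\cite{Nit} for $n=4$. The spectral estimate in~\cite{KKN} gives $h(\Gamma_n(G))\geq cn$ for large $n$, with a small absolute constant $c>0$. These results do not determine the size of $h(\Gamma_n(G))$ or its dependence on $G$. They also say nothing about $n=3$, where property~$(T)$ fails~\cite{GL}. We address both points.

Let $r(G)$ be the least $r$ such that $G=\gen{H,g_1,\dots,g_r}$ for some finite subgroup $H$ and some $g_1,\dots,g_r\in G$. If $G$ is infinite, then $1\leq r(G)\leq d(G)$.

\begin{thm}\label{thm:main}
Let $G$ be an infinite finitely generated group and let $r=r(G)$. Then
$$\lim_{n\to\infty}\frac{h(\Gamma_n(G))}{n}=4r.$$
More precisely, there is an absolute constant $C$ such that
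$$4rn-Cr^{3/2}\sqrt n\,\log n\ \leq\ h(\Gamma_n(G))\ \leq\ 4r(n-1).$$
The lower bound holds for all $n\geq\max\{2,d(G)\}$, and the upper bound for all sufficiently large~$n$. The spectral radius of $\Gamma_n(G)$ is $1-(r+o(1))/n$.
\end{thm}

The lower bound comes from a statement about arbitrary unitary representations of the index two subgroup $\SAut(F_n)<\Aut(F_n)$. Let $\Delta$ be its Laplacian with respect to the Nielsen generators.

\begin{thm}\label{thm:rep}
There is an absolute constant $C$ with the following property. Let $1\leq k<n$. In every unitary representation of $\SAut(F_n)$ with no nonzero vector fixed by $\SAut(F_{n-k+1})$, we have
$$\Delta\ \geq\ 4kn-Ck^{3/2}\sqrt n\,\log n.$$
\end{thm}

The leading term is optimal for every fixed $k$. The case $k=1$ replaces the constant $c$ of~\cite{KKN} with the sharp value $4-o(1)$, and determines the Kazhdan constants of $\SAut(F_n)$ and $\SL_n(\zz)$ asymptotically.

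Our last theorem gives the optimal threshold in Malyshev's theorem on $\zz$-large groups.

\begin{thm}\label{thm:three}
Let $G$ be a finitely generated $\zz$-large group. Then $h(\Gamma_n(G))>0$ for every $n\geq\max\{3,d(G)\}$.
\end{thm}

The new case is $n=3$. One cannot go lower, since $\Gamma_2(D_\infty)$ is amenable~\cite{Mal,MN}.

\smallskip

Section~\ref{sec:def} fixes notation and states the estimate we take from~\cite{KKN}. Theorems~\ref{thm:main} and~\ref{thm:rep} are proved in Section~\ref{sec:infinite}, and Theorem~\ref{thm:three} in Section~\ref{sec:large}. Section~\ref{sec:examples} gives applications, among them an exact formula for torsion-free groups. The proofs of all lemmas are postponed to Section~\ref{sec:lemmas}, and Section~\ref{sec:final} lists what we leave open.

\section{Definitions}\label{sec:def}

Write $[n]=\{1,\dots,n\}$. For distinct $i,j\in[n]$, the \emph{Nielsen moves} $R_{ij}^{\pm1}$ and $L_{ij}^{\pm1}$ replace the entry $s_i$ of a tuple $S=(s_1,\dots,s_n)$ with $s_is_j^{\pm1}$ and $s_j^{\pm1}s_i$, respectively. We view tuples as homomorphisms $F_n\to G$, and let $A_n=\SAut(F_n)$ act by $\alpha\cdot S=S\circ\alpha^{-1}$. The moves are then the standard generators of $A_n$. Products are applied from right to left, and identities in $A_n$ can be checked on a basis of $F_n$.

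The graph $\Gamma_n(G)$ is the Schreier graph of this action on generating tuples, with loops and multiple edges retained. For a finite set $X$ of vertices, $|\partial X|$ is the number of pairs $(S,\sigma)$ where $S\in X$, $\sigma$ is a move, and $\sigma S\notin X$. The \emph{Cheeger constant} $h(\Gamma_n(G))$ is the infimum of $|\partial X|/|X|$ over finite nonempty $X$.

For $I\subset[n]$, let $A_I\cong\SAut(F_{|I|})$ be the subgroup generated by the moves with both indices in $I$. The element
\begin{equation}\label{eq:w}
w_{ij}=L_{ij}R_{ji}^{-1}R_{ij}
\end{equation}
replaces $(s_i,s_j)$ with $(s_j,s_i^{-1})$. Hence $A_I$ contains every signed permutation of $I$ of determinant one. In particular it contains the $3$-cycles, and the maps inverting two entries. Conjugation by a signed permutation permutes the moves, and permutes the subgroups $A_I$ according to the underlying permutation of $[n]$.

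Let $\Delta_{ij}=\sum(1-\sigma)$, where $\sigma$ runs over the eight moves with index set $\{i,j\}$. Put $\Delta_I=\sum_{\{i,j\}\subset I}\Delta_{ij}$ and $\Delta=\Delta_{[n]}$. In a unitary representation, $0\leq\Delta_{ij}\leq16$. Let $\lambda(\Gamma_n(G))$ be the bottom of the spectrum of $\Delta$ on $\ell^2(\Gamma_n(G))$. Since $\gen{\Delta1_X,1_X}=|\partial X|$, we have
\begin{equation}\label{eq:lambda}
\lambda(\Gamma_n(G))\leq h(\Gamma_n(G)).
\end{equation}
The \emph{spectral radius} of the graph is $1-\lambda(\Gamma_n(G))/(4n(n-1))$.

Given a unitary representation of $A_n$, let $P_I$ be the orthogonal projection onto the $A_I$-fixed vectors. If $I\subset J$, then $P_J\leq P_I$. If $I\cap J=\emptyset$, then $P_I$ commutes with $A_J$ and with $P_J$.

\begin{thm}[\cite{KKN}]\label{thm:kkn}
There is a constant $c>0$ such that $\Delta^2-cn\Delta$ is a sum of hermitian squares in $\rr[A_n]$ for every $n\geq7$. Consequently, in every unitary representation,
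$$\Delta_I\geq c\,|I|\,(1-P_I)\qquad\text{whenever } |I|\geq7.$$
\end{thm}

If $I$ is a uniformly random subset of $[n]$ of size $m\geq7$, then $\ee\,\Delta_I\leq(m/n)^2\Delta$. Therefore every vector $\xi$ satisfies
\begin{equation}\label{eq:random}
\ee\,\|(1-P_I)\xi\|^2\leq\frac{m}{cn^2}\gen{\Delta\xi,\xi}.
\end{equation}
All constants implied by $O(\cdot)$ are absolute. For vectors and operators this notation refers to the norm. We omit braces around singletons.

\section{Infinite groups}\label{sec:infinite}

For $j\in J\subset[n]$, define the projection
$$D_j^J=P_{J\sm j}-P_J.$$
One can think of a vector in its image as depending on the coordinate $j$ and on no other coordinate in $J$. The model is the Efron--Stein decomposition of a function of independent random variables~\cite{ES}. In this language, we will show that a vector in Theorem~\ref{thm:rep} depends on at least $k$ coordinates, and that each of them contributes about $4n$ or more to the Laplacian.

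\subsection{Lemmas}

Let $\alpha_m$ be the supremum of $\|D_i^JD_j^J\|$ over all unitary representations of $A_J$, where $|J|=m$ and $i\neq j$. Put $\eps_m=\sup_{l\geq m}\alpha_l$. The first lemma is the source of the constant~$4$.

\begin{lemma}\label{lem:local}
Let $|J|=m\geq4$, and let $i,j\in J$ be distinct. Then
$$D_i^J\Delta_{ij}D_j^J=O(\sqrt{\eps_{m-1}})\qquad\text{and}\qquad D_i^J\Delta_{ij}D_i^J\geq\big(4-O(\sqrt{\eps_{m-1}})\big)D_i^J.$$
\end{lemma}

Theorem~\ref{thm:kkn} quickly gives $\eps_m=O(1/m)$, but this is too weak for our argument. The second lemma improves it to exponential decay.

\begin{lemma}\label{lem:decay}
There is a constant $\gamma>0$ such that $\eps_m=O(2^{-\gamma m})$. Moreover, for $j\in K\subset J$,
\begin{equation}\label{eq:telescope}
\|P_KP_{J\sm j}-P_J\|=\|P_KD_j^J\|\leq\sqrt{|J\sm K|}\;\eps_{|K|+1}.
\end{equation}
\end{lemma}

The third lemma relates fixed vectors to the invariant $r(G)$.

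\begin{lemma}\label{lem:orbit}
If $|I|\geq2$ and $S\in G^n$ has a finite $A_I$-orbit, then $\gen{s_i: i\in I}$ is finite.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:rep}}

Let $\lambda$ be the bottom of the spectrum of $\Delta$. We may assume that $\lambda\leq4kn$. By taking $C$ large, we may also assume that $\sqrt{k/n}\,\log n$ is smaller than any given absolute constant. In particular, $n$ is large. Fix a unit vector $\xi$ in the spectral subspace of $\Delta$ for $[\lambda,\lambda+1]$.

By Lemma~\ref{lem:decay}, there is an even integer $m\geq14$ with $m=O(\log n)$ and $\eps_{m/2}\leq n^{-10}$. Put $\delta=n^{-5}$. By~\eqref{eq:telescope},
\begin{equation}\label{eq:merge}
\|P_KP_{J\sm j}-P_J\|=\|P_{J\sm j}P_K-P_J\|\leq\delta\qquad\text{if } j\in K\subset J\text{ and }|K|\geq m/2.
\end{equation}
For now fix a set $I$ of size $m$, and write $Q_j=P_I-P_{I\cup j}$ for $j\notin I$.

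\smallskip
\emph{Step 1: counting coordinates.} We show that
\begin{equation}\label{eq:count}
\sum_{j\notin I}\|Q_j\xi\|^2\geq(k-n^2\delta)\,\|P_I\xi\|^2.
\end{equation}
More generally, let $U,T\subset[n]$ be disjoint, with $I\subset U$, and let $\psi$ be fixed by $A_U$. We claim that
\begin{equation}\label{eq:induct}
\sum_{j\in T}\gen{Q_j\psi,\psi}\geq\big(|U|+|T|-n+k-|T|^2\delta\big)\|\psi\|^2.
\end{equation}
The choice $U=I$, $T=[n]\sm I$, $\psi=P_I\xi$ gives~\eqref{eq:count}.

We use induction on $|T|$. If $T$ is empty, then either $|U|\leq n-k$, or $\psi=0$ by the hypothesis of the theorem. In both cases~\eqref{eq:induct} holds. Otherwise, pick $i\in T$ and put $\psi'=P_{U\cup i}\psi$ and $\psi''=\psi-\psi'$. By~\eqref{eq:merge}, $Q_i\psi$ is within $\delta\|\psi\|$ of $\psi''$, so
$$\gen{Q_i\psi,\psi}\geq\|\psi''\|^2-\delta\|\psi\|^2.$$
Similarly, for $j\in T\sm i$, the vector $Q_j\psi'$ is within $\delta\|\psi'\|$ of $\psi'-P_{U\cup\{i,j\}}\psi'$. The latter is fixed by $A_{U\cup i}$, so it is orthogonal to $\psi''$. Hence
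$$\gen{Q_j\psi,\psi}\geq\gen{Q_j\psi',\psi'}+\gen{Q_j\psi'',\psi''}-\delta\|\psi\|^2.$$
Add these inequalities, and apply the induction hypothesis to $(U\cup i,T\sm i,\psi')$ and to $(U,T\sm i,\psi'')$. With $q=|U|+|T|-n+k$, the left side of~\eqref{eq:induct} is at least
$$\|\psi''\|^2+q\|\psi'\|^2+(q-1)\|\psi''\|^2-\big(|T|+(|T|-1)^2\big)\delta\|\psi\|^2.$$
This proves~\eqref{eq:induct}.

\smallskip
\emph{Step 2: a single pair.} Let $i,j\notin I$ be distinct, and let $J=I\cup\{i,j\}$. Put
$$\xi_i=D_i^J\xi,\qquad\xi_j=D_j^J\xi,\qquad\xi_{ij}=(P_I-P_{I\cup i}-P_{I\cup j}+P_J)\xi.$$
Then
$$P_I\xi=P_J\xi+\xi_i+\xi_j+\xi_{ij},\qquad Q_i\xi=\xi_i+\xi_{ij},\qquad Q_j\xi=\xi_j+\xi_{ij}.$$
Lemma~\ref{lem:local} gives
$$\|\Delta_{ij}^{1/2}(\xi_i+\xi_j)\|^2\geq(4-O(\delta))\big(\|\xi_i\|^2+\|\xi_j\|^2\big).$$
The operator $\Delta_{ij}^{1/2}$ commutes with $P_I$, kills $P_J\xi$, and has norm at most $4$. Since $4+2\sqrt2<7$, the triangle inequality yields
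\begin{equation}\label{eq:pair}
\|\Delta_{ij}^{1/2}\xi\|+7\|\xi_{ij}\|\geq(2-O(\delta))\big(\|Q_i\xi\|^2+\|Q_j\xi\|^2\big)^{1/2}.
\end{equation}

To bound $\xi_{ij}$, split $I$ into halves $I_1,I_2$, and put $K_1=I_1\cup i$ and $K_2=I_2\cup j$. Expanding the product and using~\eqref{eq:merge} four times, we see that $\xi_{ij}$ is within $4\delta$ of $P_I(1-P_{K_1})(1-P_{K_2})\xi$. The groups $A_{K_1}$ and $A_{K_2}$ commute, so Theorem~\ref{thm:kkn} gives
\begin{equation}\label{eq:two}
\|\xi_{ij}\|^2=O\big(m^{-2}\gen{\Delta_{K_1}\Delta_{K_2}\xi,\xi}+\delta^2\big).
\end{equation}

\smallskip
\emph{Step 3: averaging.} Now choose $(I_1,I_2,i,j)$ uniformly at random. As in~\cite{KKN}, let $\Op$ be the sum of the positive operators $\Delta_e\Delta_f$ over ordered pairs of disjoint two-element sets $e,f\subset[n]$. Then $\ee\,\Delta_{K_1}\Delta_{K_2}$ is a multiple of $\Op$, with coefficient $O(m^4/n^4)$. Also,
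$$\Op=\Delta^2+\sum_e\Delta_e^2-\sum_{a\in[n]}\Big(\sum_{e\ni a}\Delta_e\Big)^2\leq\Delta^2+16\Delta.$$
Thus $\gen{\Op\xi,\xi}=O(k^2n^2)$, and~\eqref{eq:two} gives $\ee\,\|\xi_{ij}\|^2=O(m^2k^2/n^2)$. From~\eqref{eq:count} and~\eqref{eq:random} we get
$$\ee\big(\|Q_i\xi\|^2+\|Q_j\xi\|^2\big)\geq\frac{2k}{n}\big(1-O(mk/n)\big).$$
Finally, $\ee\,\|\Delta_{ij}^{1/2}\xi\|^2\leq2(\lambda+1)/(n(n-1))$. Minkowski's inequality applied to~\eqref{eq:pair} now gives
$$\sqrt{\frac{2(\lambda+1)}{n(n-1)}}\ \geq\ \sqrt{\frac{8k}{n}}-O\Big(\frac{mk}{n}\Big).$$
Squaring, we obtain $\lambda\geq4kn-O(k^{3/2}\sqrt n\,m)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

For the lower bound we may assume $r<n$, as otherwise the bound is negative for $C\geq6$. Let $I=[n-r+1]$. A nonzero $A_I$-fixed vector in $\ell^2(\Gamma_n(G))$ would give a generating tuple with a finite $A_I$-orbit. By Lemma~\ref{lem:orbit}, $G$ would then be generated by a finite subgroup and $r-1$ elements, which is impossible. So Theorem~\ref{thm:rep} applies with $k=r$, and~\eqref{eq:lambda} gives the lower bound.

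For the upper bound, write $G=\gen{H,g_1,\dots,g_r}$ with $H$ finite, and let $n\geq r+d(H)$. Consider the finite nonempty set of generating tuples
$$X=\big\{S\ :\ s_i\in Hg_iH\text{ for }i\leq r,\text{ and }\gen{s_{r+1},\dots,s_n}=H\big\}.$$
It is preserved by $R_{ij}^{\pm1}$ and $L_{ij}^{\pm1}$ whenever $j>r$. There are only $4r(n-1)$ other moves, so $|\partial X|\leq4r(n-1)|X|$.

Both bounds apply to $\lambda(\Gamma_n(G))$ as well, which gives the spectral radius. \qed

\section{$\zz$-large groups}\label{sec:large}

The argument in~\cite{Mal} uses Nielsen moves to bring two entries of a tuple into a finite index subgroup, and this requires spare coordinates. With only three coordinates, we work instead with the action of $\Aut(F_3)$ on the cohomology of a finite index subgroup of $F=F_3$.

\subsection{Lemmas}

Let $N$ be a characteristic subgroup of finite index in $F$. An \emph{$N$-twist} is an automorphism
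$$\tau:\ x\mapsto x,\quad y\mapsto y,\quad z\mapsto wz,$$
where $(x,y,z)$ is any basis of $F$ and $w\in\gen{x,y}\cap N$. It lies in $\SAut(F)$, and it acts on $\Hom(N,\rr)$ by $\tau^*\phi=\phi\circ\tau$.

\begin{lemma}\label{lem:twist}
Every $N$-twist satisfies $(\tau^*-1)^2=0$. No nonzero element of $\Hom(N,\rr)$ is fixed by all $N$-twists.
\end{lemma}

The closest earlier result is due to Farb and Hensel~\cite{FH}, who showed that nonzero classes in the \emph{homology} $H_1(N;\mathbb Q)$ have infinite orbits. We need a statement about the dual representation. Its proof uses the following theorem of Boggi, Putman and Salter.

\begin{thm}[{\cite[Theorem D and the remark after it]{BPS}}]\label{thm:bps}
Let $\widetilde\Sigma\to\Sigma$ be a finite cover of an oriented punctured surface of finite type. Then $H_1(\widetilde\Sigma;\mathbb Q)$ is spanned by loops each of which projects into some three-holed sphere embedded in~$\Sigma$.
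\end{thm}

\subsection{Proof of Theorem~\ref{thm:three}}

For $n\geq4$, the representation $\ell^2(\Gamma_n(G))$ has no nonzero invariant vector by Lemma~\ref{lem:orbit}. So the theorem follows from~\eqref{eq:lambda} and property~$(T)$ for $\SAut(F_n)$~\cite{KNO,KKN,Nit}.

Let $n=3$. Choose a finite index subgroup $H<G$ and an epimorphism $\chi:H\to\zz$. Let $N$ be the intersection of all subgroups of $F$ of index at most $[G:H]$. It is characteristic and has finite index. For every epimorphism $S:F\to G$, the image $S(N)$ is a finite index subgroup of $H$. Hence $\chi\circ S|_N$ is a nonzero element of $\Hom(N,\rr)$, and we get a map
$$\Gamma_3(G)\longrightarrow\mathbb P\big(\Hom(N,\rr)\big),\qquad S\longmapsto[\chi\circ S|_N].$$
Its target is compact, and it commutes with precomposition by automorphisms of $F$.

Suppose there are finite sets $X_l$ with $|\partial X_l|/|X_l|\to0$. Push forward their uniform probability measures and take a weak limit point. This is an $\SAut(F)$-invariant probability measure $\mu$ on the projective space.

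We rule out such a measure by a recurrence argument in the style of Furstenberg~\cite{Fur}. Let $\tau$ be an $N$-twist, and suppose $\tau^*\phi\neq\phi$. By Lemma~\ref{lem:twist}, $(\tau^*)^l\phi=\phi+l(\tau^*-1)\phi$. So the forward orbit of $[\phi]$ converges to $[(\tau^*-1)\phi]$. This point differs from $[\phi]$, because it is represented by a fixed vector. Thus $[\phi]$ is not recurrent. By Poincar\'e recurrence, $\tau^*\phi=\phi$ for $\mu$-almost every $[\phi]$. There are countably many $N$-twists, so some nonzero $\phi$ is fixed by all of them. This contradicts Lemma~\ref{lem:twist}. \qed

\section{Examples}\label{sec:examples}

The invariant $r(G)$ is often easy to compute. It equals $1$ for $D_\infty$, for the Grigorchuk group, and for every infinite $2$-generated torsion group, so $h(\Gamma_n(G))\sim4n$ in all these cases. For a free product of $q\geq2$ nontrivial finite cyclic groups it equals $q-1$, since the rank is $q$ and all finite subgroups are cyclic.

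For torsion-free groups $r(G)=d(G)$, and a direct count gives the Cheeger constant exactly. Call the number of nontrivial entries of a tuple its \emph{weight}. At a tuple of weight $l$, exactly $4l(n-l)$ moves raise the weight, and at most $4l(l-1)$ lower it.

\begin{lemma}\label{lem:weight}
Let $G$ be torsion-free, and let $n$ be sufficiently large in terms of $d\geq1$. If a finite set $X\subset\Gamma_n(G)$ consists of tuples of weight greater than $d$, then $|\partial X|\geq(4d+2)n|X|$.
\end{lemma}

\begin{thm}\label{thm:exact}
Let $G$ be torsion-free of rank $d\geq1$. For all $n$ sufficiently large in terms of~$d$,
$$h(\Gamma_n(G))=4d(n-d)+h(\Gamma_d(G)).$$
In particular, $h(\Gamma_n(\zz))=4(n-1)$ for large $n$.
\end{thm}

\begin{proof}
Denote the right side by $h_0$, and note that $h_0\leq4dn$. Every vertex has weight at least $d$. The vertices of weight $d$ form $\binom nd$ copies of $\Gamma_d(G)$ with extra loops, and at each of them $4d(n-d)$ further moves lead to weight $d+1$. So the infimum of $|\partial X_0|/|X_0|$ over sets $X_0$ of such vertices is $h_0$. Split an arbitrary finite set $X$ into its part $X_0$ of weight $d$ and the remainder $X_1$. For large $n$, Lemma~\ref{lem:weight} gives
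\[|\partial X|\geq|\partial X_0|+|\partial X_1|-8d(d+1)|X_1|\geq h_0|X|.\qedhere\]
\end{proof}

Next we apply Theorem~\ref{thm:rep} with $k=1$. The \emph{Kazhdan constant} of a group with a finite generating set is the infimum of $\max_\sigma\|\sigma\xi-\xi\|$, where $\sigma$ runs over the generators and $\xi$ over unit vectors in unitary representations without nonzero invariant vectors. Its order of magnitude is $n^{-1/2}$ for $\SL_n(\zz)$ by work of Kassabov~\cite{Kas}, and for $\SAut(F_n)$ by~\cite{KKN}. The upper bound below is due to \.Zuk (see~\cite{Kas}). We show that it is asymptotically exact.

\begin{cor}
Let $\kappa_n$ be the Kazhdan constant of $\SAut(F_n)$ for the Nielsen generators, or of $\SL_n(\zz)$ for the elementary matrices $E_{ij}^{\pm1}$. Then
$$\Big(1-O\Big(\frac{\log n}{\sqrt n}\Big)\Big)\sqrt{\frac2n}\ \leq\ \kappa_n\ \leq\ \sqrt{\frac2n}.$$
\end{cor}

\begin{proof}
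The moves map onto the elementary matrices, so it suffices to prove the lower bound for $\SAut(F_n)$ and the upper bound for $\SL_n(\zz)$. The former follows from Theorem~\ref{thm:rep}, since $\sum_\sigma\|\sigma\xi-\xi\|^2=2\gen{\Delta\xi,\xi}$ and there are $4n(n-1)$ moves. For the latter, take the normalized indicator function of the standard basis in $\ell^2(\zz^n\sm0)$.
\end{proof}

Applying Theorem~\ref{thm:rep} to functions of mean zero on a finite orbit, we obtain a sharp form of the expansion result of~\cite{LP,KKN}.

\begin{cor}
For every finite group $G$, the simple random walk on each component of $\Gamma_n(G)$ with more than one vertex has second largest eigenvalue at most $1-1/n+O(n^{-3/2}\log n)$.
\end{cor}

The function $(-1)^{s_1}$ on $\Gamma_n(\zz/2\zz)$ shows that the term $1/n$ cannot be improved.

Finally, every group in the next corollary is $\zz$-large or uniformly non-amenable~\cite[\S5]{Mal}. In the second case $\Gamma_n(G)$ is non-amenable for all $n\geq d(G)$ by~\cite[Theorem~1.2]{Mal}. Theorem~\ref{thm:three} handles the first case.

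\begin{cor}
If an infinite finitely generated group $G$ is linear, word-hyperbolic, or elementary amenable, then $\Gamma_n(G)$ is non-amenable for every $n\geq\max\{3,d(G)\}$.
\end{cor}

The group $D_\infty$ lies in all three classes, so the number $3$ is optimal for each.

\section{Proofs of Lemmas}\label{sec:lemmas}

Two ideas in the first proof have earlier counterparts in infinite rank. Estimate~\eqref{eq:mult} is a quantitative form of the multiplicativity of double cosets, which goes back to Ismagilov and Olshanski and was developed for $\Aut(F_\infty)$ by Neretin~\cite{Ner}. The use of the first identity in~\eqref{eq:relations} to produce an idempotent appears in the work of Sauer and Schesler~\cite{SS}.

\subsection{Proof of Lemma~\ref{lem:local}}

Put $\eps=\eps_{m-1}$, $I=J\sm i$ and $D=D_i^J$. Note that $gD=Dg=D$ for all $g\in A_I$. Fix $l\in I\sm j$, and a $3$-cycle $p\in A_I$ taking the index $j$ to $l$.

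Suppose that $u$ is fixed by $A_{I\sm j}$, that $v$ is fixed by $A_{I\sm l}$, and that $P_Ju=P_Jv=0$. Then $u=Du+D_j^Iu$ and $v=Dv+D_l^Iv$, and the second summands are orthogonal to $\im D$. So
\begin{equation}\label{eq:inner}
|\gen{u,v}-\gen{Du,Dv}|\leq\eps\|u\|\|v\|.
\end{equation}
Taking $u\in g^{-1}\im D$ and $v\in g'\im D$, we obtain
\begin{equation}\label{eq:mult}
\|Dgg'D-DgDg'D\|\leq\eps\qquad\text{for } g\in A_{\{i,j\}},\ g'\in A_{\{i,l\}}.
\end{equation}
The same holds with $j$ and $l$ exchanged.

We first show that
\begin{equation}\label{eq:hop}
\|D_i^J\sigma D_j^J\|\leq\sqrt{2\eps}\qquad\text{for each move $\sigma$ with index set }\{i,j\}.
\end{equation}
After taking adjoints and exchanging $i$ with $j$ if necessary, we may assume that $\sigma$ changes the $j$-th entry. Then $\sigma'=p\sigma p^{-1}$ multiplies the $l$-th entry by the $i$-th entry or its inverse, so it commutes with $\sigma$. Let $\eta\in\im D_j^J$ be a unit vector. Then $p\eta\in\im D_l^J$. Hence $\sigma'$ fixes $\eta$ and $\sigma$ fixes $p\eta$. Put
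$$u=\sigma\eta=\sigma\sigma'\eta,\qquad v=pu=\sigma'p\eta=\sigma\sigma'p\eta.$$
These vectors satisfy the hypotheses of~\eqref{eq:inner}. We have $Du=Dv$ and $|\gen{u,v}|=|\gen{\eta,p\eta}|\leq\alpha_m\leq\eps$. Hence $\|Du\|^2\leq2\eps$. This proves~\eqref{eq:hop}, and with it the first assertion of the lemma.

For the second assertion, put $X=DR_{ij}D$ and $Y=DR_{ji}D$. Conjugation by $p$ shows that $X=DR_{il}D$. Conjugation by the map inverting entries $j$ and $l$ shows that $X=X^*$. Direct calculation gives
\begin{equation}\label{eq:relations}
R_{il}R_{ij}=R_{jl}^{-1}R_{ij}R_{jl},\qquad R_{ji}R_{il}=R_{jl}R_{il}R_{ji}.
\end{equation}
Since $R_{jl}\in A_I$, these identities and~\eqref{eq:mult} imply
$$\|X^2-X\|\leq\eps,\qquad\|YX-XY\|\leq2\eps.$$
In particular, $\|(R_{ij}-1)X\|^2=2\|X^2-X^3\|\leq2\eps$. Using~\eqref{eq:w}, we get
$$Y^*X=DR_{ji}^{-1}R_{ij}X+O(\sqrt\eps)=DL_{ij}^{-1}w_{ij}X+O(\sqrt\eps).$$
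The image of $w_{ij}X$ lies in $\im D_j^J$, so $Y^*X=O(\sqrt\eps)$ by~\eqref{eq:hop}. Its adjoint $XY$ is then $O(\sqrt\eps)$, and so is $YX$. Thus $Z=(Y+Y^*)/2$ satisfies $ZX=O(\sqrt\eps)$.

Both $X$ and $Z$ are self-adjoint contractions. The identity $\|TT^*\|=\|T^*T\|$ for the row $T=(X\ \ Z)$ gives
$$\|X^2+Z^2\|=\left\|\begin{pmatrix}X^2&XZ\\ZX&Z^2\end{pmatrix}\right\|\leq1+\|ZX\|.$$
Hence $\|X+Z\|^2\leq1+3\|ZX\|$. The four right moves therefore contribute
$$4D-2X-2Z\geq\big(2-O(\sqrt\eps)\big)D$$
to $D\Delta_{ij}D$. Conjugation by the map inverting all entries is an automorphism of $A_J$ which exchanges right and left moves and preserves every $A_K$. Composing the representation with it gives the same bound for the four left moves. \qed

\subsection{Proof of Lemma~\ref{lem:decay}}

\emph{Step 1: two general inequalities.} Let $j\in K\subset J$, and choose a chain $K=K_0\subset\dots\subset K_q=J$ with $K_l\sm K_{l-1}=\{a_l\}$. For $\eta\in\im D_j^J$ we have the orthogonal decomposition
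$$P_K\eta=\sum_{l=1}^qD_{a_l}^{K_l}\eta.$$
Since $\eta$ is fixed by $A_{K_l\sm j}$, the $l$-th term equals $D_{a_l}^{K_l}D_j^{K_l}\eta$. Its norm is at most $\eps_{|K|+1}\|\eta\|$, which proves~\eqref{eq:telescope}.

Next, let $K\ni i$ and $K'\ni j$ be disjoint subsets of $J$. Then
$$D_i^JD_j^J=D_i^JP_{K'}P_KD_j^J=D_i^JP_KP_{K'}D_j^J,$$
and so
\begin{equation}\label{eq:split}
\|D_i^JD_j^J\|\leq\|P_KD_i^J\|\,\|P_{K'}D_j^J\|.
\end{equation}

\smallskip
\emph{Step 2: $\eps_m=O(1/m)$.} Let $j\in K\subset J$ with $|J|\geq7$, and let $\eta_j\in\im D_j^J$ be a unit vector. Put $\eta_i=w_{ij}\eta_j\in\im D_i^J$ for $i\in K\sm j$, and $\eta_i=0$ for $i\notin K$. Let $\zeta=\sum_i\eta_i$. Then $P_J\zeta=0$, and for $a,b\in J$ we have $\Delta_{ab}\eta_i=0$ unless $i\in\{a,b\}$. By Theorem~\ref{thm:kkn},
$$c|J|\,\|\zeta\|^2\leq\gen{\Delta_J\zeta,\zeta}\leq16\sum_{\{a,b\}\subset J}\|\eta_a+\eta_b\|^2\leq32|J||K|.$$
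Since $P_K\zeta=|K|P_K\eta_j$, we conclude that
\begin{equation}\label{eq:crude}
\|P_KD_j^J\|=O(|K|^{-1/2}).
\end{equation}
By~\eqref{eq:split}, $\eps_m=O(1/m)$.

\smallskip
\emph{Step 3: $\alpha_m=O(m^{-4/3})$.} Let $|J|=m$ be large, and let $K\subset J$ have size $\lfloor m/2\rfloor$. Take distinct $i,j\in K$, and write $D_i=D_i^J$ and $D_j=D_j^J$. Put
$$\theta=\|P_KD_i\|=\|P_KD_j\|,$$
where the equality follows by conjugating with $w_{ij}$. For a unit vector $\eta\in\im D_i$, define
$$\zeta=(1-\Delta_{ij}/16)\eta,\qquad\zeta'=\zeta-D_i\zeta-D_j\zeta.$$
By Lemma~\ref{lem:local} and Step 2, $\|D_i\zeta\|\leq3/4+O(m^{-1/2})$ and $\|D_j\zeta\|=O(m^{-1/2})$. Also $P_K\zeta=P_K\eta$. So for large $m$,
\begin{equation}\label{eq:theta}
\|P_K\eta\|\leq\tfrac45\,\theta+\|P_K\zeta'\|.
\end{equation}

The vector $\zeta'$ has norm at most $3$ and is fixed by $A_{J\sm\{i,j\}}$. Moreover, $P_{J\sm i}\zeta'=-D_iD_j\zeta$ and $P_{J\sm j}\zeta'=-D_jD_i\zeta$ are both $O(1/m)$. Therefore
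\begin{equation}\label{eq:both}
\zeta'=D_i^{J\sm j}\zeta'+O(1/m)=D_j^{J\sm i}\zeta'+O(1/m).
\end{equation}
Choose disjoint subsets $K_1\ni i$ and $K_2\ni j$ of $K$, each of size $q=\lceil m^{2/3}\rceil$. Put $v=P_{K_1}\zeta'$ and $J'=J\sm K_1$. The first expression in~\eqref{eq:both}, with~\eqref{eq:crude}, gives $\|v\|=O(q^{-1/2})$. The second expression, with~\eqref{eq:telescope} for $j\in J'\subset J\sm i$, gives
$$\|P_{J'}v\|=\|P_{K_1}P_{J'}\zeta'\|\leq\|P_{J'}\zeta'\|=O(\sqrt q/m).$$
Since $v$ is fixed by $A_{J'\sm j}$, we have $v=D_j^{J'}v+P_{J'}v$. Applying~\eqref{eq:crude} again,
$$\|P_K\zeta'\|\leq\|P_{K_2}v\|=O(1/q+\sqrt q/m)=O(m^{-2/3}).$$
Taking the supremum over $\eta$ in~\eqref{eq:theta} yields $\theta=O(m^{-2/3})$. By~\eqref{eq:split}, $\alpha_m=O(m^{-4/3})$.

\smallskip
\emph{Step 4: exponential decay.} Combining~\eqref{eq:split} with~\eqref{eq:telescope}, for two sets of size $\lfloor m/2\rfloor$, gives
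$$\alpha_m\leq m\,\eps_{\lfloor m/2\rfloor+1}^2.$$
Put $b_l=4\sup_{m\geq l}m\alpha_m$. For $m\geq2l$ we have $\eps_{\lfloor m/2\rfloor+1}\leq b_l/(2m)$, and hence $4m\alpha_m\leq b_l^2$. That is, $b_{2l}\leq b_l^2$. By Step 3 there is an $l_0$ with $b_{l_0}\leq1/2$, and then $b_{2^tl_0}\leq2^{-2^t}$ for all $t\geq0$. The sequence $b_l$ is nonincreasing, so $\eps_m\leq b_m\leq2^{-m/(2l_0)}$ for all $m\geq l_0$. \qed

\subsection{Proof of Lemma~\ref{lem:orbit}}

Let $H=\gen{s_i:i\in I}$. As observed in~\cite{Mal}, conjugating a tuple by one of its entries is a product of Nielsen moves. By iteration, the orbit of $(s_i)_{i\in I}$ contains all its $H$-conjugates. So $H/Z(H)$ is finite, and $[H,H]$ is finite by Schur's theorem. For distinct $i,j\in I$, the elements $s_js_i^t$ with $t\in\zz$ occur as entries in the orbit. So every $s_i$ has finite order, and $H/[H,H]$ is finite too. \qed

\subsection{Proof of Lemma~\ref{lem:twist}}

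Let $V$ be the space of real functions on $F/N$. The group $F$ acts on it orthogonally by $(a\cdot u)(g)=u(ga)$. Fix $\phi\in\Hom(N,\rr)$. For $w\in N$, define $f_w\in V$ by $f_w(g)=\phi(gwg^{-1})$. Then $a\cdot f_w=f_{awa^{-1}}$.

Let $(x,y,z)$ be a basis, let $B=\gen{x,y}$, and let $\tau$ be the $N$-twist given by $w\in B\cap N$. Identify $\Hom(N,\rr)$ with the first cohomology of the Cayley graph of $F/N$ for this basis. The twist is realized by a map of this graph which fixes the vertices, the $x$-edges and the $y$-edges. It sends the $z$-edge leaving $g$ to the loop reading $w$ at $g$, followed by that edge. Hence $\tau^*\phi-\phi$ is represented by the cochain that vanishes on $x$-edges and $y$-edges, and equals $f_w(g)$ on the $z$-edge leaving $g$. This cochain vanishes on every loop reading $w$, so $(\tau^*-1)^2=0$.

Now suppose $\phi$ is fixed by all $N$-twists. Then the cochain is a coboundary, which means that $f_w=(z-1)u$ for some $u$ in the space $V^B$ of $B$-fixed vectors. So the $B$-invariant subspace
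$$W=\operatorname{span}\{f_w:w\in B\cap N\}$$
is contained in $(z-1)V^B$. If $v=(z-1)u$ with $u\in V^B$, then $\|v\|^2=-2\gen{v,u}$. Thus no nonzero vector of $W$ is orthogonal to $V^B$. For $b\in B$, the space $(b-1)W$ lies in $W$ and is orthogonal to $V^B$. It follows that $W\subset V^B$.

Let $q=|F/N|$. We have shown that $f_{x^q}$ is fixed by $\gen{x,y}$. The same argument for the basis $(x,z,y)$ shows that it is fixed by $z$. But it lies in $(z-1)V$, which is orthogonal to the $z$-fixed vectors. So $f_{x^q}=0$, and likewise $f_{y^q}=0$.

The inclusion $W\subset V^B$ also shows that $\phi|_{B\cap N}$ is invariant under conjugation by $B$. By transfer, it extends to a homomorphism $B\to\rr$. This extension kills $x^q$ and $y^q$, so it is zero. The basis was arbitrary, so $\phi$ vanishes on every element of $N$ that lies in a rank two free factor of $F$.

Finally, regard $F$ as the fundamental group of a sphere $\Sigma$ with four punctures. The complement of an embedded three-holed sphere consists of three discs, and one of them contains at least two punctures. So the three-holed sphere misses an embedded arc joining two distinct punctures. The fundamental group of the complement of such an arc is a rank two free factor of $F$. By Theorem~\ref{thm:bps}, elements of $N$ lying in rank two free factors span $H_1(N;\mathbb Q)$. Hence $\phi=0$. \qed

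\subsection{Proof of Lemma~\ref{lem:weight}}

Fix a large integer $M$, and let $n\geq7M$. Let $X'\subset X$ consist of the tuples of weight at least $M$. For each $l<M$, orient upward the edges between weights $l$ and $l+1$. The sum over $X$ of outdegree minus indegree is at most $|\partial X|$. At a vertex of weight $l<M$ this difference is at least $4ln-8M^2$, and at any other vertex it is at least $-8M^2$. So
$$|\partial X|\geq4(d+1)n\big(|X|-|X'|\big)-8M^2|X|.$$

Let $I$ be a random subset of $[n]$ of size $m=\lceil n/M\rceil\leq2n/M$. Since $G$ is torsion-free, Lemma~\ref{lem:orbit} shows that $P_I$ is multiplication by the indicator function of the tuples with $s_i=1$ for all $i\in I$. A given tuple in $X'$ has this property with probability at most $(1-M/n)^m\leq1/2$. Thus~\eqref{eq:random}, with $\xi=1_X$, gives $|X'|\leq4|\partial X|/(cMn)$. Combining the two inequalities,
$$\Big(1+\frac{16(d+1)}{cM}\Big)|\partial X|\geq\big(4(d+1)n-8M^2\big)|X|.$$
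The lemma follows by taking first $M$ and then $n$ large in terms of $d$. \qed

\section{Final remarks}\label{sec:final}

\subsection{}
Our argument is not a new proof of property~$(T)$. It starts from Theorem~\ref{thm:kkn}, whose proof is computer-assisted, although the value of $c$ affects only our error terms and thresholds. Computer-free proofs of property~$(T)$ for large $n$ were recently given by Nitsche and by Sauer and Schesler (see~\cite{SS}). The case $n=3$ of Theorem~\ref{thm:three} uses no computer calculation.

\subsection{}
We have not shown that the error term in Theorem~\ref{thm:main} is optimal. For torsion-free groups, Theorem~\ref{thm:exact} shows that $h(\Gamma_n(G))-4r(G)n$ is eventually constant. We do not know whether this difference is bounded for every infinite $G$.

\subsection{}
We do not know whether $\Gamma_3(G)$ is non-amenable for every infinite $3$-generated group. By Theorem~\ref{thm:three} and~\cite{Mal}, a counterexample could be neither $\zz$-large nor uniformly non-amenable. The Grigorchuk group is a natural test case. Our proof for $n=3$ relies on compactness, and it gives no lower bound that is uniform over all $\zz$-large groups.

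\end{document}
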